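\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Ergoregion instability in rapidly spinning stars:\\
exact small-frequency law and a universal sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work on spinning bosonic stars indicates that the growth rate of the ergoregion instability follows a power law at small frequencies and depends only weakly on the star. We prove exact versions of both observations for a massless scalar test field, without assuming slow rotation or separability. First, near a zero-mode with azimuthal number $m$, the ratio $\omega_I/\omega_R^{2m+1}$ converges to an explicit constant fixed by the lowest multipole moment of that mode. Second, consider any sequence of horizonless stars that approaches Kerr outside the horizon, with bounded frame dragging and non-negative angular momentum density. In each frequency window inside the superradiant band, the individual growth rates tend to zero, while their sum converges to $(4\pi)^{-1}\int d\omega\sum_\ell\ln(1+Z_{\ell m})$, where $Z_{\ell m}$ is the amplification factor of the black hole. This sum rule holds for all spins $0<a\le M$ and is independent of the interior. It identifies the growth rate per unit frequency as the universal quantity in the black hole limit.
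\end{abstract}

\maketitle

\section{Introduction}

A wave inside an ergoregion can carry negative energy. If no horizon absorbs it, radiation to infinity makes this energy more negative and the wave grows. This ergoregion instability was discovered by Friedman~\cite{Friedman} and proved for scalar waves by Moschidis~\cite{Moschidis}. These general arguments give no growth rates. Rates have been obtained in the slow-rotation approximation~\cite{Comins}, or numerically for particular stars, most recently in Ref.~\cite{Xia}.

More is known for Kerr-like objects, which consist of an exact Kerr exterior and a mirror at constant radius~\cite{Vilenkin,Barausse,Maggio,Zhong}. There the wave equation separates. If the mirror sits at a large negative tortoise coordinate $r_*^0$, the modes $\omega=\omega_R+i\omega_I$ of each multipole have spacing and growth rate\footnote{We use units with $G=c=1$.}
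\begin{align}
\delta\omega_R\approx\frac{\pi}{|r_*^0|},\qquad
\omega_I\approx\frac{\ln(1+Z_{\ell m})}{4|r_*^0|},
\label{eq:cavity}
\end{align}
where $Z_{\ell m}$ is the superradiant amplification factor (see eq.~(23) of Ref.~\cite{Maggio}). In related cavity models, Mukohyama noted that the complex frequencies disappear as the mirror reaches the horizon~\cite{Mukohyama}, and Coutant and Parentani showed that a dense set of them mimics the black hole at early times~\cite{Coutant}.

Siemonsen~\cite{Siemonsen} surveyed the unstable scalar modes of spinning boson and Proca stars, mainly with a frequency-domain method based on a slow-rotation form of the metric. That study found $\omega_I\propto|\omega_R|^{2\ell+1}$ at small frequencies, clearly for $\ell=m$ and tentatively for $\ell>m$. It also found nearly the same relation between $\omega_I$ and $\omega_R$ for all these stars and for Kerr-like objects, and conjectured that a Kerr limit of the stars explains the agreement. Equation~\eqref{eq:cavity} cannot tell us what such a limit implies. A star is nowhere exactly Kerr, it couples infinitely many multipoles, and its interior may have any number of resonances of its own.

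In this work, we treat the full non-separable problem and prove the following:
\begin{itemize}
\item[(i)] At finite compactness, $\omega_I/\omega_R^{2L+1}$ tends to an explicit constant as $\omega\to0$ (Theorem~\ref{thm:small}). Here $L$ is the lowest multipole that symmetry allows, $m$ or $m+1$, whatever the polar label of the mode.
\item[(ii)] In a Kerr limit, the growth rates in a frequency window add up to $(4\pi)^{-1}\int d\omega\sum_\ell\ln(1+Z_{\ell m})$ (Theorem~\ref{thm:sum}). The only condition on the interior concerns its frame dragging. For scalar boson stars and rigidly rotating fluids of bounded angular velocity, it follows from the Einstein equations.
\item[(iii)] In the same limit, unstable frequencies fill the superradiant band for every $m\ge1$, and each growth rate tends to zero. Hence no nonzero limiting curve $\omega_I(\omega_R)$ exists there.
\end{itemize}
Result (i) is a relativistic form of Wigner's threshold law~\cite{Wigner} and of the multipole formula for radiation-driven fluid modes~\cite{Ipser}. The proof of (ii) uses a Jensen-type formula for a determinant, in the spirit of Bode's integral~\cite{Bode}. We do not prove that bosonic stars have a Kerr limit.

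\section{Methods}

\subsection{Stationary stars and their modes}

By a \emph{star} we mean a spacetime $\mathbb R\times\mathcal S$ with metric
\begin{align}
ds^2=-N^2dt^2+h_{ij}(dx^i-\Omega\phi^idt)(dx^j-\Omega\phi^jdt).
\end{align}
Here $\phi=\partial_\varphi$, and $N>0$, $\Omega$ and $h_{ij}$ are locally Lipschitz and independent of $t$ and $\varphi$. The slice $\mathcal S$ is connected and is the union of a compact set and a region $r\ge r_0$ of $\mathbb R^3$. This includes the Lewis-Papapetrou metrics of Ref.~\cite{Siemonsen}. Our sense of rotation is the opposite one, so that unstable frequencies are positive. With $p^{ij}=N\sqrt h\,h^{ij}$ and $w=\sqrt h/N$, asymptotic flatness means that in Cartesian coordinates on $r\ge r_0$
\begin{align}
|\partial^k(p^{ij}-\delta^{ij})|+|\partial^k(w-1)|+r|\partial^k\Omega|\le C_k\,r^{-1-k},\qquad k\ge0.
\label{eq:AF}
\end{align}

We fix $m\ge1$, and all fields below are proportional to $e^{im\varphi}$. For $\Phi=e^{-i\omega t}u$, the equation $\Box_g\Phi=0$ says that
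\begin{align}
q_\omega(u,\psi)=\int\big[p^{ij}\partial_iu\,\partial_j\bar\psi-w(\omega-m\Omega)^2u\bar\psi\big]dV
\end{align}
vanishes for all test functions $\psi$, where $dV$ is the coordinate volume element. An \emph{unstable mode} is a nonzero solution in the Sobolev space $H^1(\mathcal S)$ with $\omega_I>0$. Frequencies are counted with algebraic multiplicity~\cite{Gohberg}. In the proofs we abbreviate $x=\omega_R$ and $y=\omega_I$. On any region,
\begin{align}
\im q_\omega(u,u)&=2y\int w(m\Omega-x)|u|^2dV,
\label{eq:im}\\
\im[\bar\omega\, q_\omega(u,u)]&=-y\int\big[p^{ij}\partial_iu\,\partial_j\bar u+w(|\omega|^2-m^2\Omega^2)|u|^2\big]dV.
\label{eq:energy}
\end{align}
For an unstable mode both integrals over $\mathcal S$ vanish. Thus $|\omega|\le m\sup|\Omega|$, and $x>0$ if $\Omega\ge0$. We write $\langle\cdot,\cdot\rangle$, $\|\cdot\|_s$ and $\nabla_S$ for the $L^2$ pairing, the $H^s$ norm and the gradient on the unit sphere.

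\subsection{Kerr limits}

Take a Kerr black hole with $0<a\le M$, horizon radius $r_+$ and horizon frequency $\Omega_H=a/(r_+^2+a^2)$. In Boyer-Lindquist coordinates, with $\Delta=r^2-2Mr+a^2$ and $K=(r^2+a^2)\omega-am$, the mode equation is
\begin{align}
\Delta\partial_r(\Delta\partial_ru)+K^2u-\Delta\Lambda_\omega u=0,\qquad
\Lambda_\omega=-\nabla_S^2+a^2\omega^2\sin^2\theta-2am\omega.
\label{eq:kerr}
\end{align}
We recall some standard facts, valid for each $\ell\ge m$ near a real frequency other than $0$ and $m\Omega_H$. The spheroidal eigenprojection $\Pi_\ell(\omega)$ of $\Lambda_\omega$ is analytic. The radial equation has solutions that behave as $\exp(\mp i\int^rK\,dr/\Delta)$ at the horizon. The upper sign defines the ingoing solution $X^{\rm in}_\ell$, and $X_\ell^{\rm up}$ denotes the solution that is outgoing at infinity. Both are continuous in $\omega$ for $y\ge0$, and there $X_\ell^{\rm in}$ is uniformly bounded near the horizon. For real $\omega$,
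\begin{align}
X^{\rm in}_\ell=c_\ell\bar X^{\rm up}_\ell+d_\ell X^{\rm up}_\ell,\qquad 1+Z_{\ell m}=|d_\ell/c_\ell|^2,
\label{eq:Z}
\end{align}
and $Z_{\ell m}>0$ in the superradiant band $0<\omega<m\Omega_H$. We also use mode stability~\cite{Stability}: for $a\le M$, no nonzero separated solution is both ingoing and outgoing if $y>0$, or if $\omega$ is real and differs from $0$ and $m\Omega_H$.

Consider stars $g_n$, each made of an arbitrary compact core and an exterior identified with $\{r>r_n\}$, where $r_n\to r_+$. Sets such as $\{r\le r_1\}$ always include the core. We call the sequence a \emph{Kerr limit} if
\begin{itemize}
\item[(K1)] $p^{ij}_n$, $w_n$ and $\Omega_n$ converge to their Kerr values uniformly on compact subsets of $r>r_+$, and \eqref{eq:AF} holds with $r_0$ and $C_k$ independent of $n$;
\item[(K2)] the $\Omega_n$ are uniformly bounded, and for each $\Omega_*<\Omega_H$ there is an $r_1>r_+$ such that $\Omega_n\ge\Omega_*$ on $\{r\le r_1\}$ for large $n$.
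\end{itemize}
Nothing is assumed about the size, shape or redshift of the core, or about the rate of convergence.

The second part of (K2) follows from (K1) whenever the angular momentum density $j_\varphi$ is non-negative. Indeed, the momentum constraint reads
\begin{align}
D_i\big(N^{-1}|\phi|^2D^i\Omega\big)=-16\pi j_\varphi .
\label{eq:constraint}
\end{align}
Let $c$ be the minimum of $\Omega$ on $r=r_1$. Multiplying \eqref{eq:constraint} by $(c-\Omega)_+$ and integrating over $r\le r_1$ gives $\int N^{-1}|\phi|^2|D(c-\Omega)_+|^2\le0$. Hence $\Omega\ge c$ there, and $c$ is close to $\Omega_H$ if $r_1$ is close to $r_+$ and $n$ is large. Sending $r_1\to\infty$ instead gives $\Omega\ge0$.

For a scalar boson star with any potential and $\Psi\propto e^{i(\tilde m\varphi-\tilde\omega t)}$, one has $j_\varphi=\kappa(\Omega_s-\Omega)$ with $\kappa=2\tilde m^2|\Psi|^2/N$ and $\Omega_s=\tilde\omega/\tilde m>0$. A rigidly rotating perfect fluid that obeys the null energy condition has the same form, with $\kappa\ge0$ and angular velocity $\Omega_s$. Multiplying \eqref{eq:constraint} by $(\Omega-\Omega_s)_+$ gives $\Omega\le\Omega_s$, so $j_\varphi\ge0$. For these stars, (K1) therefore implies (K2) as long as $\Omega_s$ stays bounded. Transitions to extremal Kerr are known analytically for disks of dust and numerically for fluid rings~\cite{Meinel}.

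\subsection{Boundary conditions at finite radius}

Fix $0<\omega_0<\omega_1$ and set $\mathcal D=\{x\ge0,\ y>0,\ \omega_0\le|\omega|\le\omega_1\}$. Take $R$ so large that $m|\Omega|<\omega_0/2$ for $r\ge R$. By \eqref{eq:energy} and the Lax-Milgram theorem, each $v\in H^{1/2}$ on the sphere $r=R$ extends to a unique solution $\mathcal P_\omega v\in H^1(r>R)$. The exterior Dirichlet-to-Neumann map $B(\omega):H^{1/2}\to H^{-1/2}$ is defined by
\begin{align}
\langle Bv,\gamma\psi\rangle=q_\omega^{\,r>R}(\mathcal P_\omega v,\psi),
\end{align}
where $\gamma$ is restriction to $r=R$. It is holomorphic, and primes on $B$ denote $\omega$-derivatives. By \eqref{eq:im}, $\im B=(B-B^*)/2i\le0$ for $x\ge\omega_0/2$.

Let $\|\cdot\|_*$ be the operator norm $H^{-1/6}\to H^{1/6}$. At fixed $m$ there is one harmonic for each $\ell$, so the inclusion $H^{1/2}\to H^{-1/6}$ has singular values $\sim\ell^{-2/3}$ and is Hilbert-Schmidt. Hence $\|\cdot\|_*$ controls the trace norm of maps $H^{1/2}\to H^{-1/2}$.

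\begin{lemma}\label{lem:far}
For sufficiently large $R$, and all $\omega\in\mathcal D$,
\begin{align}
\|B\|+\|\im B\|_*+\|B'\|_*+\|B''\|_*\le C,\qquad \re\langle Bv,v\rangle\ge-C\|v\|_0^2 .
\label{eq:far}
\end{align}
Both $R$ and $C$ depend on the metric only through the constants in \eqref{eq:AF}. If a sequence of metrics obeys \eqref{eq:AF} with common constants and converges locally uniformly on $r\ge R$, then $B$ converges in norm, and $\im B$ and $B'$ converge in $\|\cdot\|_*$, uniformly on $\mathcal D$.
\end{lemma}

The proof is in Appendix~\ref{app:far}. In particular, $B$ and $B'$ extend continuously to real frequencies.

Let $\mathcal X$ be the space of fields on $r\le R$ with finite norm $\|u\|_{\mathcal X}^2=\int(p^{ij}\partial_iu\,\partial_j\bar u+w|u|^2)dV$. We define two operators $\mathcal X\to\mathcal X^*$,
\begin{align}
T=q_\omega^{\,r<R}+\gamma^*B\gamma,\qquad
T^\sharp=q_\omega^{\,r<R}+\gamma^*B^\sharp\gamma,\qquad
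B^\sharp=B^*+2iyB'^*.
\end{align}
By \eqref{eq:far}, both obey
\begin{align}
\re\langle Tu,u\rangle\ge\|u\|_{\mathcal X}^2-C\int_{r<R}w|u|^2dV-C\|\gamma u\|_0^2,
\label{eq:garding}
\end{align}
so on a star they are Fredholm of index zero. The operator $T$ is the Schur complement of the invertible exterior Dirichlet problem. It is therefore singular exactly at the unstable frequencies, with the same multiplicities. The operator $T^\sharp$ imposes the time-reversed, incoming condition at real $\omega$. The term $2iyB'^*$ makes it holomorphic to first order at the real axis:
\begin{align}
\partial_{\bar\omega}B^\sharp=2iyB''^*.
\label{eq:dbar}
\end{align}

\section{Linear instability results}

\subsection{Small-frequency limit}

We begin with the onset of the instability along a family of ordinary stars. No Kerr limit is involved here. Set $L=m$, or $L=m+1$ if the stars are equatorially symmetric and the modes are odd under the reflection.

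\begin{theorem}\label{thm:small}
Let stars $g_n$ with $\Omega_n\ge0$ converge locally uniformly on $\mathcal S$ to a star $g_0$, with common constants in \eqref{eq:AF}. Suppose that they have unstable modes $u_n$ with $\omega_n\to0$. After normalization, a subsequence converges locally to a zero-frequency solution $u_0\neq0$ on $g_0$. The moment $Q=\lim_{r\to\infty}r^{L+1}\langle u_0(r),Y_{Lm}\rangle$ exists, and along this subsequence
\begin{align}
\lim_{n\to\infty}\frac{\omega_I}{\omega_R^{2L+1}}=\frac{|Q|^2}{2m\,[(2L-1)!!]^2\int w\,\Omega\,|u_0|^2dV}.
\label{eq:small}
\end{align}
If $u_0$ is nodeless, that is, $e^{-im\varphi}u_0\ge0$, then $L=m$ and $Q\ne0$.
\end{theorem}

\begin{proof}
\emph{Zero-mode.} Normalize $m^2\int w\Omega^2|u_n|^2dV=1$. By \eqref{eq:energy}, the gradients are bounded in $L^2$. The Hardy and Poincar\'e inequalities then bound $u_n$ locally in $H^1$, and show that the region beyond radius $r$ contributes $O(r^{-2})$ to the normalization. A subsequence therefore converges to a solution $u_0$ with the same normalization. In particular, the denominator in \eqref{eq:small} is positive.

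\emph{Intermediate zone.} Put $k=|\omega_n|$ and $\mu(r)=r^{L+1}\|u_n(r)\|_0$, and let $\nabla^2$ be the flat Laplacian. For $2r_0\le r\le1/k$, elliptic estimates on annuli and \eqref{eq:AF} give
\begin{align}
r^{L+2}\|\partial_ru_n\|_0\le C\sup_{[r/2,2r]}\mu,\qquad
r^{L+2}\|\nabla^2u_n\|_0\le C(r^{-2}+k^2r)\sup_{[r/2,2r]}\mu .
\label{eq:annuli}
\end{align}
If $\psi$ has compact support and contains only multipoles $\ell\ge L$, the flat Green function $r_<^\ell/[(2\ell+1)r_>^{\ell+1}]$ gives $r^{L+1}\|\psi(r)\|_0\le\int s^{L+2}\|\nabla^2\psi(s)\|_0\,ds$. Apply this to $u_n$ times a cutoff that equals one on $[4r_2,\epsilon/k]$ and vanishes outside $[2r_2,2\epsilon/k]$. By \eqref{eq:annuli},
\begin{align*}
\sup_{[4r_2,\epsilon/k]}\mu\le C\sup_{[r_2,8r_2]}\mu+C\sup_{[\epsilon/2k,4\epsilon/k]}\mu+C(r_2^{-1}+\epsilon^2)\sup_{[r_2,4\epsilon/k]}\mu .
\end{align*}
Fix $r_2$ large and $\epsilon$ small, so that the last term can be absorbed. The first term on the right is bounded in $n$. With $R>2$ taken from Lemma~\ref{lem:far} for frequencies of modulus one, we obtain
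\begin{align}
\mathcal M_n:=1+\sup_{[r_2,R/k]}\mu\le C+C\sup_{[\epsilon/2k,R/k]}\mu .
\label{eq:M}
\end{align}

\emph{Wave zone.} Use the radius $\rho=kr$ and set $\hat u_n=k^{-L-1}u_n/\mathcal M_n$. Then $\|\hat u_n\|_0\le\rho^{-L-1}$ for $kr_2\le\rho\le R$. The rescaled coefficients $p^{ij}$, $w$ and $\Omega/k$ obey \eqref{eq:AF} with constants $O(k)$. Along a further subsequence, $\omega_n/k\to\hat\omega$.

The field $\hat u_n$ satisfies the boundary condition given by $B$ at $\rho=R$. Testing its equation with $\zeta^2\hat u_n$, where the cutoff $\zeta$ vanishes near $\rho=0$, and using \eqref{eq:far}, bounds $\hat u_n$ in $H^1$ on every shell $\rho_0\le\rho\le R$. So a subsequence converges to some $\hat u$, in $\|\cdot\|_0$ uniformly on such shells, and with derivatives in their interior. The limit solves $(\nabla^2+\hat\omega^2)\hat u=0$, and by Lemma~\ref{lem:far} it obeys the flat outgoing condition. Each multipole is thus a spherical Hankel function. The bound $\rho^{-L-1}$ excludes $\ell>L$, which leaves
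\begin{align}
\hat u=c\,\frac{i\hat\omega^{L+1}}{(2L-1)!!}\,h_L^{(1)}(\hat\omega\rho)\,Y_{Lm}\sim c\,\rho^{-L-1}Y_{Lm}\quad(\rho\to0).
\label{eq:hankel}
\end{align}

\emph{Matching.} The function $Q_n(r)=-r^{2L+2}\partial_r[r^{-L}\langle u_n,Y_{Lm}\rangle]/(2L+1)$ has derivative $-r^{L+2}\langle\nabla^2u_n,Y_{Lm}\rangle/(2L+1)$. By \eqref{eq:annuli},
\begin{align}
|Q_n(\rho/k)-Q_n(r)|\le C\mathcal M_n(r^{-1}+\rho^2),\qquad 2r_2\le r\le\rho/k,\quad\rho\le1.
\label{eq:match}
\end{align}
Moreover, $Q_n(\rho/k)/\mathcal M_n\to c$ if we let $n\to\infty$ and then $\rho\to0$. If $\mathcal M_n\to\infty$ along a subsequence, \eqref{eq:match} gives $|c|\le C/r$ for all large $r$. Then $\hat u=0$, which contradicts \eqref{eq:M}. So $\mathcal M_n$ is bounded. It follows that $u_0=O(r^{-L-1})$, and by \eqref{eq:match} that $Q_0(r)$ has a limit at infinity. Integrating the definition of $Q_0$ identifies this limit with $Q$, and \eqref{eq:match} gives $c\mathcal M_n\to Q$.

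\emph{Flux.} Green's formula on $r<1/k$ and \eqref{eq:im} give
\begin{align}
2y\int_{r<1/k}w(m\Omega-x)|u_n|^2dV=k^{2L+1}\big[\mathcal M_n^2\im\langle\partial_\rho\hat u,\hat u\rangle_{\rho=1}+o(1)\big].
\end{align}
Since $\|u_n\|_0\le Cr^{-2}$, the integral tends to $m\int w\Omega|u_0|^2dV>0$. Hence $y=O(k^{2L+1})$ and $\hat\omega=1$. The Wronskian of the Hankel function now shows that the bracket tends to $|Q|^2/[(2L-1)!!]^2$. This value does not depend on the further subsequences, which proves \eqref{eq:small}.

\emph{Nodeless modes.} Such a mode cannot be odd, so $L=m$. The non-negative function $e^{-im\varphi}u_0/(r\sin\theta)^m$ solves a uniformly elliptic equation at large $r$ in $2m+3$ dimensions, with potential $O(r^{-3})$. Harnack's inequality gives $\sup_{[r/2,2r]}\|u_0\|_0\le C|\langle u_0(r),Y_{mm}\rangle|$. By \eqref{eq:annuli}, $\langle u_0,Y_{mm}\rangle$ then solves the flat radial equation with an added potential $O(r^{-3})$. Every nonzero decaying solution of such an equation is asymptotic to a nonzero multiple of $r^{-m-1}$. So $Q\ne0$.
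\end{proof}

For the nodeless mode, this proves the scaling observed in Ref.~\cite{Siemonsen} and determines its coefficient from a time-independent problem. For modes labeled $\ell\ge m+2$, it shows that the exponent $2\ell+1$ is possible only if $Q=0$. The slow-rotation form of the metric enforces this, because it decouples the multipoles. A rapidly spinning star has no such symmetry, and whenever $Q\neq0$ the exponent is $2m+1$ or $2m+3$.

\subsection{Sum rule in the Kerr limit}

\begin{theorem}\label{thm:sum}
Let $g_n$ be a Kerr limit with $0<a\le M$, let $m\ge1$, and let $0<\alpha<\beta<m\Omega_H$. For large $n$, the star $g_n$ has finitely many unstable frequencies with $\alpha\le\omega_R\le\beta$. The largest of their growth rates tends to zero, and
\begin{align}
\lim_{n\to\infty}\ \sum_{\alpha\le\omega_R\le\beta}\omega_I=\int_\alpha^\beta\Gamma_m(\omega)\,d\omega,\qquad
\Gamma_m=\frac1{4\pi}\sum_{\ell\ge m}\ln(1+Z_{\ell m}).
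\label{eq:sum}
\end{align}
\end{theorem}

The idea is to compare the outgoing and incoming problems through the determinant of $TT^{\sharp-1}$. A star absorbs nothing, so this determinant has modulus one on the real axis. Slightly above the axis it approaches the black hole value, which is smaller than one. The zeros in between, which are the unstable modes, must account for the difference.

Fix a compact interval $I\subset(0,m\Omega_H)$ with $[\alpha,\beta]$ in its interior. Apply Lemma~\ref{lem:far} with $\omega_0=\min I$ and $\omega_1=2m\sup_n\sup|\Omega_n|$. Constants $C$ below do not depend on $n$.

\subsubsection{Uniform estimates}

\begin{lemma}\label{lem:uniform}
(a) There is an $\eta>0$ such that $\|T_n^\sharp(\omega)^{-1}\|\le C/y$ for $x\in I$, $0<y\le\eta$ and all large $n$. (b) The largest growth rate of $g_n$ with $x\in I$ tends to zero.
\end{lemma}

\begin{proof}
If (a) fails, a subsequence has unit vectors $u_n\in\mathcal X$ with $T_n^\sharp u_n=o(y_n)$ and $\omega_n\to\omega\in I$. If (b) fails, it has unit vectors with $T_nu_n=0$ and $\omega_n\to\omega$, where $\im\omega>0$. In either case, pair the equation with $u_n$ and take the imaginary part. By \eqref{eq:im} and \eqref{eq:far},
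\begin{align*}
\int_{r<R}w(m\Omega-x_n)|u_n|^2dV\le C\|\gamma u_n\|_0^2+o(1).
\end{align*}
In case (a) we have dropped the term $\im B^*\ge0$. By (K2), $m\Omega-x_n\ge c>0$ on some fixed region $r\le r_1$. Together with \eqref{eq:garding}, this gives
\begin{align*}
1\le C\int_{r_1<r<R}|u_n|^2dV+C\|\gamma u_n\|_0^2+o(1).
\end{align*}
A subsequence converges weakly in $H^1$ on every shell outside the horizon. By compactness of the embedding and of the trace in $L^2$, the limit $u$ is nonzero. It solves \eqref{eq:kerr} and has finite $\mathcal X$-norm, so $\int\|u\|_0^2\,dr/\Delta<\infty$.

In case (a), $\omega$ is real. Each spheroidal component of $u$ then behaves at the horizon as a combination of $\exp(\mp i\int K\,dr/\Delta)$. This is not square integrable against $dr/\Delta$ unless it vanishes. So $u=0$, a contradiction.

In case (b), $u$ satisfies the boundary condition given by $B$ and extends to a growing solution of finite norm on the whole Kerr exterior. The operator $\Lambda_\omega$ is a bounded perturbation of a self-adjoint operator with trace-class resolvent. By Keldysh's theorem~\cite{Gohberg}, its root vectors and those of its adjoint are complete. Hence $u$ has a nonzero projection on some generalized eigenspace, with eigenvalue $\lambda$. Applying a suitable power of $\Lambda_\omega-\lambda$ to this projection yields a separated growing mode, which contradicts mode stability.
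\end{proof}

\subsubsection{The determinant}

For $x\in I$ and $0<y\le\eta$, define
\begin{align}
G_n=\gamma T_n^{\sharp-1}\gamma^*,\qquad
F_n=\det(T_nT_n^{\sharp-1})=\det\big[1+(B_n-B_n^\sharp)G_n\big],\qquad U_n=\ln|F_n|.
\end{align}
By Lemma~\ref{lem:far}, $B_n-B_n^\sharp=2i\im B_n-2iyB_n'^*$ is bounded in trace norm. So the Fredholm determinant exists, and Lemma~\ref{lem:uniform}(a) gives
\begin{align}
U_n\le C/y .
\label{eq:upper}
\end{align}

Near any point $\omega_*$, let $T_*(\omega)$ be $T_n^\sharp(\omega)$ with $B_n^\sharp$ frozen at $\omega_*$. This family is holomorphic and invertible, and $F_n=\det(T_nT_*^{-1})/\det(T_n^\sharp T_*^{-1})$. The numerator is holomorphic. Its zeros are the unstable frequencies $\omega_j=x_j+iy_j$, with multiplicity~\cite{Gohberg}. They are isolated, because $T_n$ is invertible at $y=\eta$ by Lemma~\ref{lem:uniform}(b). The denominator has no zeros. By \eqref{eq:dbar}, its logarithm has $\bar\omega$-derivative $\sigma_n=2iy\tr(B_n''^*G_n)$. Therefore, as distributions,
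\begin{align}
(\partial_x^2+\partial_y^2)U_n=2\pi\sum_j\delta_{\omega_j}-4\re\partial_\omega\sigma_n,\qquad|\sigma_n|\le C.
\label{eq:poisson}
\end{align}

Next we show that, for fixed $n$, $U_n(\omega)\to0$ as $\omega\to x_0\in I$. Identify $\mathcal X^*$ with $\mathcal X$ and put $z=\omega-x_0$. Lemma~\ref{lem:far} and the definition of $B^\sharp$ give
\begin{align*}
T_n=S+zS_1+O(|z|^2),\qquad T_n^\sharp=S^*+zS_1^*+O(|z|^2).
\end{align*}
Since $\im S\le0$, the operators $S$ and $S^*$ have the same finite-dimensional kernel $V$. The restriction $S_\perp$ of $S$ to $V^\perp$ is invertible. The Schur complements of $T_n$ and $T_n^\sharp$ on $V$ are $zS_V+O(|z|^2)$ and $zS_V^*+O(|z|^2)$, where $S_V$ is the compression of $S_1$ to $V$. Lemma~\ref{lem:uniform}(a) at $z=iy$ forces $S_V$ to be invertible. Hence
\begin{align*}
F_n\to\det(S_\perp S_\perp^{*-1})\,\det S_V/\det S_V^* .
\end{align*}
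The complex conjugate of this number equals its inverse, so it has modulus one. Thus $U_n$ extends continuously by zero to $I$. In particular, the $\omega_j$ do not accumulate there, and their number is finite.

Now let $H(x,y)$ be real and $C^2$, with support in $({\rm int}\,I)\times[0,\eta)$ and $H(x,0)=0$. Test \eqref{eq:poisson} with $H$ times a cutoff that removes $y<\epsilon$. The derivatives of the cutoff contribute $O(\epsilon+\sup_{y<2\epsilon}|U_n|)$, which vanishes as $\epsilon\to0$. We obtain
\begin{align}
2\pi\sum_jH(\omega_j)=\iint U_n\,(\partial_x^2+\partial_y^2)H\,dx\,dy-4\re\iint\sigma_n\,\partial_\omega H\,dx\,dy .
\label{eq:green}
\end{align}

\subsubsection{Limit of the determinant}

On Kerr at real frequency, define $A_\ell=\Delta\partial_rX_\ell^{\rm in}/X_\ell^{\rm in}$ and $B_\ell=-\Delta\partial_rX_\ell^{\rm up}/X_\ell^{\rm up}$, both evaluated at $r=R$. For $y>0$, each projection $\Pi_\ell\mathcal P_\omega v$ is proportional to $X_\ell^{\rm up}$. Letting $y\to0$ shows that $B(x)$ is diagonal in spheroidal harmonics, with entries $B_\ell$. Appendix~\ref{app:kerr} proves the following.

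\begin{lemma}\label{lem:kerr}
Let $x\in I$ and let $y>0$ be small. If $u\in\mathcal X$ solves \eqref{eq:kerr} on $r_+<r<R$, with $\Delta\partial_ru+B^\sharp\gamma u=f$ at $r=R$, then $\|\gamma u\|_{1/2}\le C\|f\|_{-1/2}$. As $\omega$ tends to a point of $I$ at fixed $f$, $\gamma u$ converges weakly to the function with spheroidal components $f_\ell/(A_\ell+\bar B_\ell)$.
\end{lemma}

We also use that $\det(1+EG)$ converges when $E$ converges in trace norm and $G$ converges weakly while staying bounded. This follows by approximating the limit of $E$ with an operator of finite rank.

Let $\omega_n\to\omega$ with $y>0$ small. By Lemma~\ref{lem:uniform}(a), the fields $T_n^{\sharp-1}\gamma^*f$ have bounded norm. By (K1) and Lemma~\ref{lem:far}, their weak limits solve the problem in Lemma~\ref{lem:kerr}, whose estimate makes $\gamma u$ unique. So $G_n(\omega_n)$ converges weakly to the Kerr map $f\mapsto\gamma u$. Consequently $F_n$ converges to a function $F_{\rm Kerr}$, uniformly on each strip $x\in I$, $\delta/2\le y\le\delta$ with $\delta$ small.

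As $\omega\to x\in I$, Lemma~\ref{lem:kerr} gives
\begin{align}
|F_{\rm Kerr}(\omega)|\to\prod_{\ell\ge m}\left|\frac{A_\ell+B_\ell}{A_\ell+\bar B_\ell}\right|=\prod_{\ell\ge m}\left|\frac{c_\ell}{d_\ell}\right|=e^{-2\pi\Gamma_m(x)}.
\end{align}
The first equality follows from \eqref{eq:Z}, since the numerator and denominator are proportional to the Wronskians of $X_\ell^{\rm in}$ with $X_\ell^{\rm up}$ and $\bar X_\ell^{\rm up}$. The product comes from a trace-class determinant, and no factor vanishes by mode stability. So $\Gamma_m$ is finite. The limit holds for every approach to $x$, so $\Gamma_m$ is continuous and the convergence is uniform on $I$. In summary,
\begin{align}
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \sup_{x\in I,\ \delta/2\le y\le\delta}\big|U_n+2\pi\Gamma_m(x)\big|=0 .
\label{eq:strip}
\end{align}

\subsubsection{Summation}

Let $0\le\chi\le1$ be smooth, equal to one on $[0,1/2]$ and to zero on $[1,\infty)$. Fix a small $\delta$ and take $n$ large. Then all $y_j<\delta/2$, and $|U_n|\le C$ on the strip in \eqref{eq:strip}, with $C$ independent of $\delta$.

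We first control the negative part $U_n^-$ near the real axis. Choose $\alpha'<\alpha$ and $\beta'>\beta$ in the interior of $I$. Let $s(x)=\sin^4[\pi(x-\alpha')/(\beta'-\alpha')]$ on $[\alpha',\beta']$ and $s=0$ elsewhere, so that $s''\ge-Cs$. For $H=s(x)y^3\chi(y/\delta)$ we have $ys\le(\partial_x^2+\partial_y^2)H\le Cy$ on $y\le\delta/2$, while this Laplacian is $O(\delta)$ on the strip. The left side of \eqref{eq:green} is non-negative. With \eqref{eq:upper}, we get $\iint_{y<\delta/2}ys\,U_n^-\le C\delta$, and hence
\begin{align}
\iint_{y<\delta}y\,s(x)\,|U_n|\,dx\,dy\le C\delta .
\label{eq:tight}
\end{align}

Finally take $H=\xi(x)\,y\chi(y/\delta)$ with $\xi\in C_c^\infty(\alpha',\beta')$. In \eqref{eq:green}, the term with $\sigma_n$ is $O(\delta)$. By \eqref{eq:tight}, so is the term with $\xi''$. This leaves
\begin{align}
2\pi\sum_j\xi(x_j)\,y_j=\iint U_n\,\xi(x)\,\partial_y^2[y\chi(y/\delta)]\,dx\,dy+O(\delta).
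\end{align}
The function $\partial_y^2[y\chi(y/\delta)]$ is supported in $[\delta/2,\delta]$. Its integral is $-1$, and its $L^1$ norm does not depend on $\delta$. Letting $n\to\infty$ and then $\delta\to0$, \eqref{eq:strip} gives $\sum_j\xi(x_j)y_j\to\int\xi\,\Gamma_m\,dx$. Since all $y_j$ are positive, we may bound the indicator of $[\alpha,\beta]$ from above and below by such functions $\xi$. This proves Theorem~\ref{thm:sum}. \qed

\subsection{Comparison to Kerr-like objects and bosonic stars}

The proof also applies if the core is replaced by a Dirichlet or Neumann mirror. This gives a check: the ratio $\omega_I/\delta\omega_R$ in \eqref{eq:cavity} is $\ln(1+Z_{\ell m})/4\pi$, in agreement with \eqref{eq:sum}. For a general interior, neither formula in \eqref{eq:cavity} need hold and the modes carry no label $\ell$. The sum is nevertheless the same.

Because $\Gamma_m>0$ and each growth rate tends to zero, the number of unstable modes in every subinterval of the band diverges. So every star sufficiently far along a Kerr limit is unstable already at $m=1$. Also, the relation between $\omega_I$ and $\omega_R$ found in Ref.~\cite{Siemonsen} cannot persist as a fixed curve along such a limit. At a given frequency, a fixed total is shared among more and more modes.

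The density $\Gamma_m$ has the features seen in that study. Its $\ell=m$ term is proportional to $\omega^{2m+1}$ at small frequencies~\cite{Starobinsky}, and the band ends at $m\Omega_H$. As an order-of-magnitude estimate, scalar amplification reaches a few times $10^{-3}$~\cite{Press}, and the $m=1$ band has width at most $1/(2M)$. The total rate in \eqref{eq:sum} is then at most of order $10^{-4}/M$. This is comparable to the shortest e-folding times, $\tau\sim10^4M$, reported there.

\section{Conclusion}

We derived two exact statements about the growth rates of the scalar ergoregion instability in rapidly spinning stars. Near a zero-mode, the rate is fixed by one multipole moment and one integral of that mode. In a Kerr limit, the growth rate per unit frequency converges to $\Gamma_m$, which depends only on $M$ and $a$. Both results include the full coupling between multipoles.

Several questions remain open. Whether bosonic stars have a Kerr limit is still a conjecture, and for Proca stars the conditions on $\Omega$ are additional assumptions. Theorem~\ref{thm:sum} gives no rate of convergence, so it does not quantify the agreement at the compactness reached numerically. It also excludes the endpoints of the band. Finally, it would be interesting to extend \eqref{eq:sum} to electromagnetic and gravitational perturbations, whose amplification is much larger.

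\appendix

\section{Far-zone estimates}\label{app:far}

Here we prove Lemma~\ref{lem:far}. For $y\ge\omega_0/2$, \eqref{eq:energy} bounds $B$ and all its derivatives in norm. For $y\le\omega_0/2$, we have $\re\omega^2\ge\omega_0^2/2$ and $\im q_\omega\le0$. There we adapt the commutator method of Ref.~\cite{Mourre}.

\subsection{Operator norms}

Write $f=ru$, integrate over $r>R$ with measure $dr\sin\theta\,d\theta\,d\varphi$, and set $\|f\|^2=\int(|f_r|^2+r^{-2}|\nabla_Sf|^2+|f|^2)$. Then $q=q_\omega^{\,r>R}$ equals $\int(|f_r|^2+r^{-2}|\nabla_Sf|^2-\omega^2|f|^2)$ plus a form in $(f_r,r^{-1}\nabla_Sf,f)$ whose coefficients, and all their $r\partial_r$-derivatives, are $O(1/r)$.

Let $\mathcal L$ denote the derivative of a form, at $s=0$, under the change of variable $r\mapsto R+e^s(r-R)$. All $\mathcal L^kq$ are bounded forms, and
\begin{align}
\mathcal Lq=q-2\mathcal N+O(R^{-1}),\qquad
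\mathcal N=\int\big[|f_r|^2+(1-R/r)\,r^{-2}|\nabla_Sf|^2\big].
\end{align}
For an integer $\nu\ge2$, define the truncated complex dilation
\begin{align}
q^\epsilon=\sum_{k=0}^{\nu}\frac{(i\epsilon)^k}{k!}\mathcal L^kq=(1+i\epsilon)(q-2i\epsilon\mathcal N)+O(\epsilon/R)+O_\nu(\epsilon^2).
\end{align}
Let $f$ vanish at $r=R$, and let $e$ be the norm of $q^\epsilon(f,\cdot)$ on such functions. The imaginary part of $q^\epsilon(f,f)/(1+i\epsilon)$ gives
\begin{align}
\mathcal N\le\epsilon^{-1}e\|f\|+(CR^{-1}+C_\nu\epsilon)\|f\|^2.
\label{eq:mourre1}
\end{align}
Put $d=R^{1/3}$. Let $\zeta=1$ for $r-R\le d$ and $\zeta=-1$ for $r-R\ge2d$, with $\zeta$ linear in between. The definition of $\mathcal N$ and the Poincar\'e inequality give
\begin{align*}
\int_{r-R>d}r^{-2}|\nabla_Sf|^2\le(1+R/d)\mathcal N,\qquad\int_{r-R<2d}|f|^2\le4d^2\mathcal N .
\end{align*}
Hence $\re q(f,\zeta f)\ge(c-C/R)\|f\|^2-CR^{2/3}\mathcal N$, with $c>0$ and $C$ independent of $R$. For large $R$ and small $\epsilon$, it follows that $\|f\|^2\le CR^{2/3}\mathcal N+Ce\|f\|$. Insert \eqref{eq:mourre1}, fix $R$ large, and then take $\epsilon\le\epsilon_0(\nu,R)$. The result is $\|f\|\le Ce/\epsilon$. The same argument applies to the adjoint form, so the Dirichlet problem for $q^\epsilon$ has an inverse of norm $O(1/\epsilon)$.

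Let $B^\epsilon$ be the Dirichlet-to-Neumann map of $q^\epsilon$. Let $f$ and $g$ now solve the direct and adjoint problems with unit boundary data $v$ and $v'$. Their norms are $O(1/\epsilon)$, and each $\omega$-derivative costs another factor $1/\epsilon$. A variation $\delta q$ of the form changes $\langle B^\epsilon v,v'\rangle$ by $\delta q(f,g)$. The change of variable fixes the boundary and leaves $B^\epsilon$ unchanged, so $(\mathcal Lq^\epsilon)(f,g)=0$. Since $\partial_\epsilon q^\epsilon=i\mathcal Lq^\epsilon-i(i\epsilon)^\nu\mathcal L^{\nu+1}q/\nu!$, we find
\begin{align}
\partial_\epsilon\langle B^\epsilon v,v'\rangle=-\frac{i(i\epsilon)^\nu}{\nu!}(\mathcal L^{\nu+1}q)(f,g),\qquad
\|\partial_\epsilon\partial_\omega^jB^\epsilon\|\le C\epsilon^{\nu-2-j}.
\end{align}
For $y>0$, $B^\epsilon\to B$ locally uniformly as $\epsilon\to0$. Taking $\nu=j+2$ and integrating from $\epsilon_0$ to $0$ shows that $\|\partial_\omega^jB\|\le C_j$ on $\mathcal D$ for every $j\ge0$.

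\subsection{Trace norms and convergence}

By \eqref{eq:energy} and elliptic regularity, the exterior Dirichlet problem with an $L^2$ source has a solution of $H^2$ norm $O(1/y)$. By duality, $\|\mathcal P_\omega v\|_{L^2}\le Cy^{-1}\|v\|_{-1/2}$, and likewise for $\mathcal P_{\bar\omega}$. Now
\begin{align*}
\langle B'v,v'\rangle=-2\int_{r>R}w(\omega-m\Omega)\,\mathcal P_\omega v\,\overline{\mathcal P_{\bar\omega}v'}\,dV .
\end{align*}
With Cauchy's estimate, this gives $\partial_\omega^jB=O(y^{-1-j})$ as a map $H^{-1/2}\to H^{1/2}$, for $j\ge1$. By \eqref{eq:im}, $\im B=O(1/y)$ in the same norm. Interpolation with the operator-norm bounds yields $\|\partial_\omega^jB\|_*\le Cy^{-2(1+j)/3}$. For $j=11$ this is $Cy^{-8}$, and nine integrations in $y$ bound $\|B''\|_*$. (We enlarge $\omega_1$ beforehand so that the paths stay in $\mathcal D$.) Two more integrations bound $\|B'\|_*$ and $\|\im B\|_*$. The second part of \eqref{eq:far} follows from $\re B(i\omega_1)\ge0$ and the bound on $B'$.

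For a convergent sequence of metrics, \eqref{eq:AF} makes the convergence uniform on $r\ge R$. So $B$ and $B'$ converge in norm at each $y>0$. Interpolation gives convergence of $B'$ and $\im B$ in $\|\cdot\|_*$. Equicontinuity, from \eqref{eq:far}, makes all these limits uniform on $\mathcal D$. \qed

\section{Real-frequency limit on Kerr}\label{app:kerr}

Here we prove Lemma~\ref{lem:kerr}. To control high multipoles, we use an estimate of red-shift type~\cite{Redshift}, with a weight that also covers $a=M$. Put $P=\Delta\partial_ru+iKu$. Equation~\eqref{eq:kerr} becomes
\begin{align*}
\partial_rP=\frac{iK}{\Delta}P-\nabla_S^2u+bu,\qquad b=a^2\omega^2\sin^2\theta-2am\omega+2ir\omega .
\end{align*}
Let $W=1/(r-M)$ and $\mathcal E=W(\|P\|_0^2-\Delta\|\nabla_Su\|_0^2)$. Then
\begin{align}
\partial_r\mathcal E={}&-W^2\|P\|_0^2-(2-\Delta W^2)\|\nabla_Su\|_0^2+2W\re\langle bu,P\rangle\nonumber\\
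&-2W(\im K)\big(\Delta^{-1}\|P\|_0^2+\|\nabla_Su\|_0^2\big)\ \le\ \|bu\|_0^2-\|\nabla_Su\|_0^2,
\label{eq:redshift}
\end{align}
because $\im K\ge0$ and $\Delta W^2\le1$. Since $u\in\mathcal X$, the integral $\int\|P\|_0^2\,dr/\Delta$ is finite, whereas $\int dr/(W\Delta)$ diverges at $r_+$. Hence $\liminf_{r\to r_+}\mathcal E\le0$.

Integrate \eqref{eq:redshift} up to a fixed radius $r_3<R$. The boundary term at $r_3$ is controlled by interior elliptic regularity. The shell $r_3\le r\le R$ is controlled in $H^1$ by testing the equation with $\zeta^2u$, for a cutoff $\zeta$, and using \eqref{eq:far}. This gives
\begin{align}
\int_{r_+}^R\|\nabla_Su\|_0^2\,dr+\|\gamma u\|_{1/2}^2\le C\big(\mathcal M^2+\|f\|_{-1/2}^2\big),\qquad
\mathcal M^2=\int_{r_+}^R\|u\|_0^2\,dr+\|\gamma u\|_0^2 .
\label{eq:high}
\end{align}

Consider now a sequence of solutions with $\omega_k\to x\in I$, $f_k\to f$, and $\gamma u_k$ bounded in $H^{1/2}$. For fixed $\ell$ and large $k$, the projection $\Pi_\ell(\omega_k)u_k$ solves the radial equation and has finite norm. Its radial part is therefore $\kappa_kX_\ell^{\rm in}$ for some constant $\kappa_k$. Projecting the boundary condition, and using $B^\sharp(\omega_k)\to B(x)^*$, gives
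\begin{align}
\kappa_k\,X_\ell^{\rm in}(R)\,(A_\ell+\bar B_\ell)\to f_\ell .
\label{eq:low}
\end{align}
At the real frequency $x$, the conserved flux is $\im(\Delta\bar X_\ell^{\rm in}\partial_rX_\ell^{\rm in})=-K(r_+)>0$. So $X_\ell^{\rm in}(R)\ne0$ and $\im A_\ell>0$. As $\im\bar B_\ell\ge0$, the factor $A_\ell+\bar B_\ell$ is nonzero.

Suppose that $\mathcal M\le C\|f\|_{-1/2}$ failed for small $y$. Then there would be a sequence with $\omega_k\to x\in I$, $\mathcal M=1$ and $f_k\to0$. By \eqref{eq:high} and \eqref{eq:low}, each fixed projection of $u_k$ tends to zero uniformly in $r$. By \eqref{eq:high}, the spheroidal multipoles above $\ell_1$ contribute $O(1/\ell_1)$ to $\mathcal M^2$. Thus $\mathcal M\to0$, a contradiction. The bound in Lemma~\ref{lem:kerr} now follows from \eqref{eq:high}, and the weak limit from \eqref{eq:low}. \qed

\end{document}
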